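\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ED}{\EuScript D}
\newcommand{\EK}{\EuScript K}
\newcommand{\Dr}{\ED^{\mathrm r}_\infty}
\newcommand{\KI}{\EK(\mathrm{Inj}\text{-}H)}
\newcommand{\oti}{\overset{\infty}{\otimes}}
\newcommand{\Tb}{\overline T}

\begin{document}

\title[Tensor products over $B_\infty$-algebras via comodules]{Tensor products over $B_\infty$-algebras via comodules over the bar construction}
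\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E45, 16T05, 18G70, 18G80}
\keywords{$B_\infty$-algebra, $A_\infty$-module, dg comodule, monoidal triangulated category, Hopf algebra}

\begin{abstract}
Liu, Wang and Zhang proved that the derived category of right $A_\infty$-modules over a $B_\infty$-algebra $A$ is monoidal triangulated, with unit $A$ and product $M\boxtimes_AN=M\oti_A\iota(N)$. We give a short proof. The bar construction embeds this category fully faithfully in the homotopy category of dg comodules over the Hopf algebra $T^c(sA)$, and it turns $\boxtimes_A$ into the tensor product over the ground field. Associativity is therefore inherited from vector spaces, and the unit constraints follow from the acyclicity of the bar complex of a unital module. We also reprove their theorem on Koszul duality for finite-dimensional Hopf algebras, by showing that the left adjoint of the Koszul duality functor is monoidal.
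\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compatible tensor product makes a triangulated category accessible to geometric methods, whether the product is symmetric \cite{Bal} or not \cite{NVY}. Derived categories of commutative rings come with such a product. For a noncommutative algebra one needs additional structure, since two right modules cannot be tensored over the algebra.

Liu, Wang and Zhang \cite{LWZ} showed that a $B_\infty$-structure suffices. If $A$ is a $B_\infty$-algebra, then its bar construction $T=T^c(sA)$ is a dg Hopf algebra. They use the antipode to extend each right $A_\infty$-module $N$ to an $A_\infty$-bimodule $\iota(N)$, and they prove the following theorem.

\begin{thmy}[= Theorem \ref{thm:main}]\label{thmA}
For every $B_\infty$-algebra $A$, the product
\[
M\boxtimes_AN=M\oti_A\iota(N)
\]
makes the derived category $\Dr(A)$ of right $A_\infty$-modules a monoidal triangulated category with unit object $A$.
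\end{thmy}

Their proof takes place among bimodules. As $\iota$ need not be full, they construct bimodule quasi-isomorphisms $\iota(A)\to A$ and $\iota(M)\oti_A\iota(N)\to\iota(M\boxtimes_AN)$, and then establish the pentagon and triangle axioms by computations with string diagrams.

In this article we use the bar functor $M\mapsto BM=M\otimes T$ instead. It takes values in dg $T$-comodules and is fully faithful by the definition of an $A_\infty$-morphism. The proof then has two steps.
\begin{enumerate}
\item There is a natural isomorphism of dg comodules $B(M\boxtimes_AN)\cong BM\otimes_\Bbbk BN$. Hence $\boxtimes_A$ inherits the associativity constraint of vector spaces, together with its pentagon.
\item The comodule $BA$ is the shift $s^{-1}(T/\Bbbk)$. Since $BM$ is acyclic as a complex, tensoring with $BM$ kills $T$. Hence $BA$ acts on $BM$ in the same way as the trivial comodule $\Bbbk$.
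\end{enumerate}
The argument uses the antipode only to invert one linear map, and it needs no comparison of $\iota(A)$ with $A$. It produces the same associativity constraint as \cite{LWZ}; see Remark \ref{rem:psi}.

Comodules also give a direct proof of the second main result of \cite{LWZ}. Let $H$ be a finite-dimensional Hopf algebra, let $P=\Y(H,\Bbbk)$ be the standard injective resolution of the trivial module, and let $E=\Y(\Bbbk,\Bbbk)$ be the Yoneda dg algebra with its brace $B_\infty$-structure.

\begin{thmy}[= Theorem \ref{thm:koszul} and Corollary \ref{cor:local}]\label{thmB}
The Koszul duality functor
\[
F=\Hom_H(P,-)\colon\KI\longrightarrow\ED(E)
\]
is triangulated and lax monoidal. On the localizing subcategory generated by $P$ it is a monoidal triangulated equivalence. This subcategory is all of $\KI$ when $H$ is local.
\end{thmy}

We show that the left adjoint of $F$ is monoidal, so that the lax structure on $F$ and its coherence are formal consequences. The computation is short because $P$ is freely generated over its degree zero part by one element $\theta$, and the braces are substitutions for $\theta$. For group algebras of finite $p$-groups in characteristic $p$, a monoidal equivalence of this kind was conjectured by Krause and first proved by Benson and Krause \cite[Theorems 4.2 and 7.8]{BK}, using cochains on the classifying space.

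Both theorems and the definition of $\iota$ are due to \cite{LWZ}. What we offer is the proofs, which use none of the results of that paper. Their ingredients are classical. The description of $A_\infty$-modules by comodules is standard \cite{Kel,LH,Pos}. The isomorphism in step (1) is the usual one from the theory of Hopf modules \cite[Chapter IV]{Sw}. Step (2) parallels the fact that the Tate resolution is the tensor unit for acyclic complexes of injective $\Bbbk G$-modules \cite{BK}. The principle that modules over an $E_2$-algebra form a monoidal category \cite{Lu}, related by Koszul duality to representations of a Hopf algebra, is also known; see \cite[Section 8]{Cos}, and \cite{Yo} for the duality between brace algebras and Hopf algebras. Finally, the map $\nu$ of Section \ref{sec:hopf} is a version, for arbitrary comodules, of the Kadeishvili--Saneblidze product on a one-sided bar construction \cite{KS}, \cite[Section 2.4]{Fr}.

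\subsubsection*{Organization}
Section \ref{sec:modules} states the definitions in the language of comodules. Section \ref{sec:induction} constructs $\iota$ and carries out step (1). Section \ref{sec:monoidal} carries out step (2) and proves Theorem \ref{thmA}. Section \ref{sec:hopf} proves Theorem \ref{thmB}.

\subsubsection*{Notation and signs}
We work over a field $\Bbbk$, and unadorned $\otimes$ and $\Hom$ are taken over $\Bbbk$. Differentials have degree $1$, and $s$ is the shift. Coproducts and right coactions are written $\Delta t=t_{(1)}\otimes t_{(2)}$ and $\Delta_Xx=x_{(0)}\otimes x_{(1)}$. Tensor products of maps, flips and commutators obey the Koszul rule. In a formula, $\pm$ is the Koszul sign produced by reordering the symbols.

\section{\texorpdfstring{$A_\infty$}{A-infinity}-modules and dg comodules}\label{sec:modules}

This section contains only definitions and conventions; see \cite{Kel,LH} for background. Let $(A,m^n)$ be an $A_\infty$-algebra. Its bar construction is the dg coalgebra $T=T^c(sA)$, spanned by the words $[a_1|\cdots|a_n]=sa_1\otimes\cdots\otimes sa_n$, with deconcatenation $\Delta$, counit $\varepsilon$ and differential $\widehat m$. The nonempty words span $\Tb=\ker\varepsilon$. As in \cite{LWZ}, $A$ has a strict unit $e$. This means that
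\[
m^2[e|a]=[a]=(-1)^{|a|}m^2[a|e],
\]
and that $m^n$ vanishes on words containing $e$ for $n\ne2$.

\subsection{Right modules}
Let $\EK(T)$ be the homotopy category of right dg $T$-comodules. It is triangulated. A colinear map $g\colon X\to V\otimes T$ into a cofree comodule is determined by its \emph{corestriction} $(1\otimes\varepsilon)g\colon X\to V$, which can be any linear map. In particular, cofree comodules are injective among graded comodules.

\begin{defn}
A \emph{right $A_\infty$-module} is a graded space $M$ with a map $r_M\colon M\otimes T\to M$ of degree $1$ such that
\[
d=1\otimes\widehat m+(r_M\otimes1)(1\otimes\Delta)
\]
squares to zero. The dg comodule $(M\otimes T,d)$ is denoted by $BM$. The module is \emph{strictly unital} if $r_M(x\otimes[e])=(-1)^{|x|+1}x$ and $r_M(x\otimes t)=0$ for all longer words $t$ containing $e$.
\end{defn}

A pre-morphism from $M$ to $N$ is a colinear map $BM\to BN$. The derived category $\Dr(A)$ is the homotopy category of the resulting dg category of strictly unital modules. Thus
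\begin{equation}\label{eq:B}
B\colon\Dr(A)\longrightarrow\EK(T)
\end{equation}
is a fully faithful triangulated functor. The regular module is defined by the operations $m^n$, so concatenation $sA\otimes T\cong T/\Bbbk$ gives
\begin{equation}\label{eq:BA}
BA=s^{-1}(T/\Bbbk).
\end{equation}

\begin{rem}\label{rem:conventions}
(1) In \cite{LWZ} the structure map is written as $\rho_M\colon sM\otimes T\to sM$. The dictionary is $\rho_M(j\otimes1)=-j\,r_M$, where $j(x)=(-1)^{|x|}sx$. We desuspend bimodules in the same way.

(2) One may admit only the pre-morphisms whose corestrictions vanish on words containing $e$. This does not change $\Dr(A)$ \cite[Proposition 3.3.1.8]{LH}. Indeed, both morphism complexes are complete for the filtration by word length. On the first pages of the spectral sequences, their inclusion becomes that of the normalized in the unnormalized bar complex for $\Ext_{\mathrm H^*A}(\mathrm H^*M,\mathrm H^*N)$, or a map between zero complexes if $\mathrm H^*A=0$. The inclusion is therefore a quasi-isomorphism by \cite[Theorem 5.5.11]{Wei}.
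\end{rem}

\subsection{Bimodules and the tensor product}
Let $Z$ be a graded space with a map $\beta\colon T\otimes Z\otimes T\to Z$ of degree $1$. For a right dg comodule $X$, consider the operator
\begin{equation}\label{eq:dbeta}
d^\beta=d_X\otimes1\otimes1+1\otimes1\otimes\widehat m+(1\otimes\beta\otimes1)(\Delta_X\otimes1\otimes\Delta)
\end{equation}
on $X\otimes Z\otimes T$. The pair $(Z,\beta)$ is an \emph{$A_\infty$-bimodule} if $d^\beta$ squares to zero for $X=T$. Pre-morphisms of bimodules are bicolinear maps between the dg bicomodules $T\otimes Z\otimes T$. Strict unitality means that
\[
\beta([e]\otimes z\otimes[\,])=z,\qquad\beta([\,]\otimes z\otimes[e])=(-1)^{|z|+1}z,
\]
and that $\beta(t\otimes z\otimes u)=0$ whenever the words $t,u$ have total length at least $2$ and one of them contains $e$.

For a right module $M$, the tensor product $M\oti_AZ$ is the space $M\otimes T\otimes Z$ with the module structure determined by
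\begin{equation}\label{eq:cotensor}
B(M\oti_AZ)=(BM\otimes Z\otimes T,\,d^\beta)\;\cong\;BM\,\square_T\,(T\otimes Z\otimes T).
\end{equation}
Here $\square_T$ is the cotensor product and the isomorphism is $\Delta_{BM}\otimes1\otimes1$. The cotensor product also defines $\oti_A$ on pre-morphisms. A nonempty word $u$ acts on $x\otimes t\otimes z$ by $\pm x\otimes t_{(1)}\otimes\beta(t_{(2)}\otimes z\otimes u)$, so $M\oti_AZ$ is strictly unital if $Z$ is.

\section{\texorpdfstring{$B_\infty$}{B-infinity}-algebras and the induction functor}\label{sec:induction}

In this section we show that $B$ turns $\boxtimes_A$ into the tensor product of comodules.

\begin{defn}[\cite{GJ}]
A \emph{$B_\infty$-structure} on $A$ is a product $\widehat\mu(t\otimes u)=tu$ that makes $T$ a dg bialgebra whose unit is the empty word.
\end{defn}

The product is determined by its components $\mu^{p,q}\colon(sA)^{\otimes p}\otimes(sA)^{\otimes q}\to sA$. The maps $\mu^{1,0}$ and $\mu^{0,1}$ are identities, and $\mu^{p,0}=0=\mu^{0,p}$ for $p\neq1$. We keep the standing assumption of \cite[Section 3]{LWZ} that, for $p,q\ge1$, the map $\mu^{p,q}$ vanishes when one of its arguments is $se$. The opposite product $\widehat\mu^{\opp}$ is a $B_\infty$-structure of the same kind.

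The bialgebra $T$ has an antipode $S$. It fixes the empty word, and on a nonempty word it is given by the geometric series
\begin{equation}\label{eq:S}
S(t)=\sum_{n\ge1}(-1)^n\sum t_1t_2\cdots t_n,
\end{equation}
where the inner sum runs over the ways of cutting $t$ into $n$ nonempty words.

The tensor product of two dg comodules is a dg comodule under
\[
x\otimes y\longmapsto\pm x_{(0)}\otimes y_{(0)}\otimes x_{(1)}y_{(1)}.
\]
This is a dg bifunctor, and the associativity and unit constraints of vector spaces are colinear. Hence $(\EK(T),\otimes,\Bbbk)$ is a monoidal triangulated category, that is, a monoidal category with a triangulation for which the product is exact in each variable.

For a right $A_\infty$-module $N$, the structure map of $\iota(N)$ is defined in \cite[Proposition 3.5]{LWZ} to be
\begin{equation}\label{eq:iota}
\beta_N(t\otimes y\otimes u)=(-1)^{|t||y|}\,r_N\bigl(y\otimes S(t)u\bigr).
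\end{equation}
The following lemma explains this formula.

\begin{lem}\label{lem:Phi}
Let $X$ be a dg comodule and $N$ a right $A_\infty$-module, not necessarily unital. Then
\[
\Phi\colon X\otimes BN\longrightarrow(X\otimes N\otimes T,\,d^{\beta_N}),\qquad x\otimes y\otimes v\longmapsto\pm x_{(0)}\otimes y\otimes x_{(1)}v,
\]
is an isomorphism of dg comodules, where the target has the cofree coaction.
\end{lem}

\begin{proof}
The map $\Phi$ is the colinear map with corestriction $1\otimes1\otimes\varepsilon$. By the antipode axiom it has the inverse
\[
\Phi^{-1}(x\otimes y\otimes u)=\pm x_{(0)}\otimes y\otimes S(x_{(1)})u.
\]
The differential of $X\otimes BN$ is $d_0+1_X\otimes\widehat r$, where
\[
d_0=d_X\otimes1\otimes1+1\otimes1\otimes\widehat m,\qquad\widehat r=(r_N\otimes1)(1\otimes\Delta).
\]
Since $\Delta_X$ and $\widehat\mu$ are chain maps, $\Phi$ commutes with $d_0$. The map $\Phi(1_X\otimes\widehat r)\Phi^{-1}$ is colinear, and its corestriction is
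\[
(1_X\otimes r_N)\Phi^{-1}=(1_X\otimes\beta_N)(\Delta_X\otimes1\otimes1).
\]
It is therefore the last summand of \eqref{eq:dbeta}.
\end{proof}

\begin{prop}\label{prop:tensor}
The assignment $\iota(N)=(N,\beta_N)$ is a dg functor from strictly unital right modules to strictly unital bimodules. For $M\boxtimes_AN=M\oti_A\iota(N)$ there is an isomorphism of dg comodules
\[
B(M\boxtimes_AN)\cong BM\otimes BN,
\]
natural with respect to all pre-morphisms.
\end{prop}

\begin{proof}
Take $X=T$ in Lemma \ref{lem:Phi}. Then $d^{\beta_N}$ squares to zero, so $\iota(N)$ is a bimodule. Moreover, $\Phi$ respects the left coaction on the first factor, so it identifies the bicomodule of $\iota(N)$ with $T\otimes BN$. The latter is a dg functor of $N$. Explicitly, a pre-morphism with corestriction $g$ is sent to the one with corestriction $t\otimes y\otimes u\mapsto\pm g(y\otimes S(t)u)$, as in \cite{LWZ}. Now \eqref{eq:cotensor} gives natural isomorphisms
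\[
B(M\boxtimes_AN)\cong BM\,\square_T\,(T\otimes BN)\cong BM\otimes BN.
\]

It remains to check that $\iota(N)$ is strictly unital. Let $J$ be the span of the words containing $e$, and $J_2$ the span of those of length at least $2$. The product of two words is computed by distributing their letters over consecutive blocks and applying a map $\mu^{p,q}$ to each block. In a nonzero term, a letter $e$ fills a block by itself and is left unchanged. Hence $J\Tb+\Tb J\subseteq J_2$. By \eqref{eq:S}, we have $S(\Tb)\subseteq\Tb$, and $S(t)+t\in J_2$ for $t\in J$. Thus $S(t)u\in J_2$ whenever $t,u$ have total length at least $2$ and one of them contains $e$, and then $\beta_N(t\otimes y\otimes u)=0$. The two remaining conditions follow from \eqref{eq:iota} and $S[e]=-[e]$.
\end{proof}

\section{The monoidal triangulated category of a \texorpdfstring{$B_\infty$}{B-infinity}-algebra}\label{sec:monoidal}

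\begin{thm}\label{thm:main}
Let $A$ be a $B_\infty$-algebra. Then $(\Dr(A),\boxtimes_A,A)$ is a monoidal triangulated category.
\end{thm}

In view of Proposition \ref{prop:tensor}, the only remaining issue is the unit, because the unit $\Bbbk$ of $\EK(T)$ does not lie in the image of $B$.

\begin{lem}\label{lem:kill}
If $M$ is strictly unital, then $BM\otimes T$ and $T\otimes BM$ are zero in $\EK(T)$.
\end{lem}

\begin{proof}
We first recall that $BM$ is contractible as a complex of vector spaces; compare \cite[Lemme 4.1.1.6]{LH}. For $w=x\otimes t\in BM$, let $w|e$ be obtained by appending the letter $e$ to the word $t$. Exactly one operation involving this last letter contributes to $d(w|e)$, namely $m^2$ if $t$ is nonempty and $r_M$ if $t$ is empty. In both cases strict unitality gives
\[
d(w|e)=(dw)|e+(-1)^{|w|+1}w.
\]
So $h(w)=(-1)^{|w|+1}w|e$ satisfies $dh+hd=1$.

Apply Lemma \ref{lem:Phi} to $X=BM$ and to $N=\Bbbk$ with $r_N=0$, for which $BN=T$. It identifies $BM\otimes T$ with the same complex, equipped with the coaction on the factor $T$ alone. There $h\otimes1$ is a colinear contraction. Finally, the flip identifies $T\otimes BM$ with the product $BM\otimes T$ formed using $\widehat\mu^{\opp}$, to which the same argument applies.
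\end{proof}

Let $V=s^{-1}\operatorname{Cone}(\Bbbk\to T)$. By \eqref{eq:BA}, there are canonical maps of dg comodules
\[
\Bbbk\xleftarrow{\ p\ }V\xrightarrow{\ q\ }s^{-1}(T/\Bbbk)=BA.
\]

\begin{lem}\label{lem:unit}
Let $X=BM$ with $M$ strictly unital. Then $1_X\otimes p$, $1_X\otimes q$, $p\otimes1_X$ and $q\otimes1_X$ are invertible in $\EK(T)$.
\end{lem}

\begin{proof}
The cone of $1_X\otimes p$ is isomorphic to $X\otimes T$, which vanishes by Lemma \ref{lem:kill}. The exact sequence
\[
0\longrightarrow X\longrightarrow X\otimes T\longrightarrow X\otimes(T/\Bbbk)\longrightarrow0
\]
splits as a sequence of graded comodules, because $X$ is cofree. Hence the map from the cone of $X\to X\otimes T$ to $X\otimes(T/\Bbbk)$ is a homotopy equivalence. Up to a shift, this map is $1_X\otimes q$. The same reasoning applies with $X$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
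By \eqref{eq:B} and Proposition \ref{prop:tensor}, the functor $B$ identifies $\Dr(A)$ with a full triangulated subcategory of $\EK(T)$ that is closed under $\otimes$, and it identifies $\boxtimes_A$ with $\otimes$. So $\boxtimes_A$ is exact in each variable and inherits an associativity constraint satisfying the pentagon axiom. For $X$ in this subcategory, Lemma \ref{lem:unit} provides natural isomorphisms
\begin{align*}
\ell_X&=(p\otimes1_X)(q\otimes1_X)^{-1}\colon BA\otimes X\longrightarrow X,\\
\gamma_X&=(1_X\otimes p)(1_X\otimes q)^{-1}\colon X\otimes BA\longrightarrow X.
\end{align*}
The triangle axiom holds because $\gamma_X\otimes1_Y$ and $1_X\otimes\ell_Y$ are both equal to
\[
(1_X\otimes p\otimes1_Y)(1_X\otimes q\otimes1_Y)^{-1}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:psi}
The proof of Proposition \ref{prop:tensor} identifies the bicomodules of both $\iota(M)\oti_A\iota(N)$ and $\iota(M\boxtimes_AN)$ with $T\otimes BM\otimes BN$. By the formula for $\Phi^{-1}$, the resulting isomorphism between them has corestriction
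\[
t\otimes(x\otimes v\otimes y)\otimes u\longmapsto\pm\varepsilon(u)\,x\otimes S(t)v\otimes y.
\]
This is the map $\psi$ of \cite[Lemma 4.3]{LWZ}, from which the associativity constraint is built there. So the two associativity constraints coincide. The unit is then determined up to a unique isomorphism \cite[Proposition 2.2.6]{EGNO}.
\end{rem}

\section{Koszul duality for finite-dimensional Hopf algebras}\label{sec:hopf}

Let $H$ be a finite-dimensional Hopf algebra, with coproduct $a\mapsto a^{(1)}\otimes a^{(2)}$ and counit $\varepsilon_H$. Modules are right modules, and $Z^H=\Hom_H(\Bbbk,Z)$. Recall that direct sums of injective modules are injective, as is the tensor product, in either order, of an injective module with any module.

\subsection{The injective resolution of the trivial module}
The complex $P=\Y(H,\Bbbk)$ has $P^n=\Hom(H^{\otimes(n+1)},\Bbbk)$, with action $(fh)(a_0,\dots,a_n)=f(ha_0,a_1,\dots,a_n)$ and differential
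\begin{equation}\label{eq:delta}
\begin{aligned}
(\delta f)(a_0,\dots,a_{n+1})={}&\sum_{i=0}^n(-1)^{n-i}f(a_0,\dots,a_ia_{i+1},\dots,a_{n+1})\\
&-f(a_0,\dots,a_n)\,\varepsilon_H(a_{n+1}).
\end{aligned}
\end{equation}
It is dual to the bar resolution, so $1\mapsto e:=\varepsilon_H$ makes it an injective resolution of $\Bbbk$. The following facts are standard; compare \cite[Section 2]{Kr} and \cite{BK}.

\begin{lem}\label{lem:inj}
\textup{(1)} A complex with an exhaustive filtration $0=W_{-1}\subseteq W_0\subseteq\cdots$, whose successive quotients are contractible complexes of injective modules, is contractible.

\textup{(2)} For $Z\in\KI$, the map $\Bbbk\to P$ induces a quasi-isomorphism $\Hom_H(P,Z)\to Z^H$ and homotopy equivalences $Z\to Z\otimes P$ and $Z\to P\otimes Z$. In particular, $\KI$ is monoidal with unit $P$.
\end{lem}

\begin{proof}
(1) Contractible complexes of injectives are injective objects in the category of complexes. By induction each inclusion $W_{n-1}\subseteq W_n$ splits, so the complex is the direct sum of the quotients.

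(2) The cone $Q$ of $\Bbbk\to P$ is acyclic and bounded below. A chain map from $Q$ to a complex of injectives is null-homotopic, by induction from the lowest degree. The truncations $\tau_{\le n}Q$ have contractible successive quotients, so (1) applies to $Z\otimes Q$ and $Q\otimes Z$.
\end{proof}

For $f\in P^n$ and $g\in P^m$, put
\begin{equation}\label{eq:product}
(gf)(a_0,\dots,a_{n+m})=f(a_0^{(1)},\dots,a_n^{(1)})\,g(a_0^{(2)}\cdots a_n^{(2)},a_{n+1},\dots,a_{n+m}).
\end{equation}
Since the coproduct of $H$ is coassociative and multiplicative, this product is associative with unit $e$, and
\begin{equation}\label{eq:equivariant}
(gf)h=(gh^{(2)})(fh^{(1)})\qquad(h\in H).
\end{equation}
The invariant cochains are those of the form $\varepsilon_H(a_0)\,g(a_1,\dots,a_m)$. For such $g$, formula \eqref{eq:product} reduces to $f(a_0,\dots,a_n)\,g(a_{n+1},\dots,a_{n+m})$. Thus $E=P^H$ is the Yoneda dg algebra $\Y(\Bbbk,\Bbbk)$, and left multiplication is the action of $E$ on $P$ that makes $FZ=\Hom_H(P,Z)$ a right dg $E$-module.

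\subsection{The braces as substitutions}
For $g\in E^m$ with $m\geq1$, define $\widetilde g\colon H^{\otimes m}\to H$ by
\[
\widetilde g(b_1,\dots,b_m)=g(b_1^{(1)},\dots,b_m^{(1)})\,b_1^{(2)}\cdots b_m^{(2)},
\]
and set $\widetilde e=0$. For $f\in P^n$, the brace $f\{g_1,\dots,g_q\}$ is the sum over all ways of inserting $\widetilde g_q,\dots,\widetilde g_1$, in this order, into $q$ of the arguments $a_1,\dots,a_n$ of $f$. An insertion of $\widetilde g_j$ into $a_i$ contributes the sign $(-1)^{(|g_j|-1)(i-1)}$. This is formula (5.4) of \cite{LWZ} with the Koszul signs evaluated; the construction goes back to \cite{GV,Kad}.

From now on $T=T^c(sE)$, with $m^1[g]=[\delta g]$ and $m^2[f|g]=(-1)^{|f|}[fg]$. The product $\widehat\mu$ is the coalgebra map with components
\[
\mu^{1,q}\bigl([f]\otimes[g_1|\cdots|g_q]\bigr)=\bigl[f\{g_1,\dots,g_q\}\bigr],\qquad\mu^{0,1}=1,
\]
all other components being zero. Following the convention for brace algebras in \cite[Section 4.1]{LWZ}, we form $\iota$ and $\boxtimes_E$ from $\widehat\mu^{\opp}$. The other choice would reverse the order of the factors in $\boxtimes_E$.

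Let $C=P^0$, and define $\theta\in E^1$ by $\theta(a_0,a_1)=\varepsilon_H(a_0a_1)$.

\begin{lem}\label{lem:free}
The algebra $P$ is the free product of $C$ and $\Bbbk[\theta]$, and $\delta$ is the derivation with
\[
\delta c=c\theta-\theta c\quad(c\in C),\qquad\delta\theta=-\theta^2.
\]
For $g\in E^{>0}$, inserting $\widetilde g$ into the argument $a_i$ of $c_n\theta\cdots\theta c_1\theta c_0$ replaces the $i$th letter $\theta$ from the right by $g$.
\end{lem}

\begin{proof}
Let $v\in P^{i-1}$, $u\in P^{n-i}$ and $g\in E^m$ with $m\ge1$, and write $b=(b_1,\dots,b_m)$. By \eqref{eq:product},
\begin{multline*}
(ugv)(a_0,\dots,a_{i-1},b,a_{i+1},\dots,a_n)\\
=v(a_0^{(1)},\dots,a_{i-1}^{(1)})\,u\bigl(a_0^{(2)}\cdots a_{i-1}^{(2)}\,\widetilde g(b),a_{i+1},\dots,a_n\bigr).
\end{multline*}
Since $\widetilde\theta$ is the identity of $H$, this proves the last assertion. For $i=1$ and $g=\theta$, it shows that the map $P^{n-1}\otimes C\to P^n$, $u\otimes c\mapsto u\theta c$, is dual to the bijection induced by $a_0\otimes a_1\mapsto a_0^{(1)}\otimes a_0^{(2)}a_1$. By induction $P^n=C\theta C\cdots\theta C\cong C^{\otimes(n+1)}$, which is the first assertion.

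In \eqref{eq:delta}, the term $i=0$ is $(-1)^nf\theta$ and the last term is $-\theta f$. The other terms insert $\widetilde{\theta^2}$, which is the multiplication of $H$. Hence $\delta=\delta'-[\theta,-]$, where $\delta'$ is the derivation with $\delta'C=0$ and $\delta'\theta=\theta^2$.
\end{proof}

Let $R=\Hom(T,P)$ be the convolution dg algebra, with differential $\partial$. It contains $P$ as the maps $t\mapsto\varepsilon(t)f$. Define $\pi\in R^1$ by $\pi[g]=(-1)^{|g|}g$, and by zero on words of length different from $1$. The formulas for $m^1$ and $m^2$ say that
\begin{equation}\label{eq:MC}
\partial\pi+\pi^2=0.
\end{equation}
Write $\pi=\pi_0+\pi_+$ according to $E=\Bbbk e\oplus E^{>0}$, and note that $[\pi_0,P]=0$. By Lemma \ref{lem:free}, there is a unique homomorphism of graded algebras
\[
\phi\colon P\longrightarrow R,\qquad\phi(c)=c,\qquad\phi(\theta)=\theta-\pi_+,
\]
and $\phi(f)(t)=(-1)^{|t|}f\{g_1,\dots,g_q\}$ for $t=[g_1|\cdots|g_q]$. The definition of $\widehat\mu$ therefore reads
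\begin{equation}\label{eq:pimu}
\pi(tu)=\varepsilon(t)\pi(u)+\phi(\pi(t))(u).
\end{equation}

\begin{lem}\label{lem:phi}
For $f\in P$, $t,u\in T$ and $h\in H$, we have
\begin{enumerate}
\item $\phi(\delta f)=\partial\phi(f)+[\pi,\phi(f)]$;
\item $\phi(f)(tu)=\phi\bigl(\phi(f)(t)\bigr)(u)$;
\item $\phi(fh)(t)=\phi(f)(t)\,h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both sides are derivations along $\phi$, so we compare them on generators. On $c\in C$, both equal $\delta c+[\pi_+,c]$. The $E^{>0}$-component of \eqref{eq:MC} is $\partial\pi_++[\pi_0,\pi_+]+\pi_+^2=0$. Hence on $\theta$ the right side equals
\[
-\theta^2+[\pi_+,\theta]-\pi_+^2=-(\theta-\pi_+)^2=\phi(\delta\theta).
\]

(2) Both sides define algebra homomorphisms $P\to\Hom(T\otimes T,P)$. They agree on $C$, and they agree on $\theta$ by the $E^{>0}$-component of \eqref{eq:pimu}.

(3) The braces do not involve the argument $a_0$.
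\end{proof}

These identities also confirm that $E$ is a $B_\infty$-algebra. By (1) and \eqref{eq:MC}, the right side of \eqref{eq:pimu} satisfies the Maurer--Cartan equation in $\Hom(T\otimes T,E)$, which means that $\widehat\mu$ is a chain map. By (2) and \eqref{eq:pimu}, we have $\pi((tu)v)=\pi(t(uv))$, so $\widehat\mu$ is associative. The conditions on $e$ hold because $\phi(e)=e$ and $\pi_+[e]=0$.

\subsection{From comodules to complexes of injectives}
A dg $T$-comodule $X$ makes $X\otimes P$ a left dg $R$-module, with $\alpha\in R$ acting by
\[
\alpha_X(x\otimes f)=\pm x_{(0)}\otimes\alpha(x_{(1)})f.
\]
By \eqref{eq:MC}, we obtain a complex
\[
LX=(X\otimes P,\ d_X\otimes1+1\otimes\delta+\pi_X).
\]
Since $\pi$ takes invariant values, $LX$ is a complex of injective $H$-modules, and $L$ is a dg functor. By Lemma \ref{lem:phi}(1), the rule $f\cdot w=\phi(f)_X(w)$ makes $LX$ a left dg $P$-module. Define a natural map
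\[
\nu_{X,Y}\colon LX\otimes LY\longrightarrow L(X\otimes Y),\qquad(x\otimes f)\otimes w\longmapsto x\otimes f\cdot w,
\]
where $X\otimes Y$ is formed using $\widehat\mu$.

\begin{prop}\label{prop:nu}
The maps $\nu$ are chain maps and satisfy $\nu(\nu\otimes1)=\nu(1\otimes\nu)$. The composite of $\nu_{X,Y}$ with the flip is an isomorphism $LY\otimes LX\to L(X\otimes Y)$ in $\KI$.
\end{prop}

\begin{proof}
By \eqref{eq:pimu}, the differential of $L(X\otimes Y)$ is the sum of the differential of $X\otimes LY$ and the operator $x\otimes w\mapsto\pm x_{(0)}\otimes\pi(x_{(1)})\cdot w$. The map $\nu$ intertwines $\pi_X\otimes1$ with this operator. It intertwines the remaining parts of the differentials because $LY$ is a dg $P$-module.

By Lemma \ref{lem:phi}(2), the action of $f\in P$ on $y\otimes z\in Y\otimes LZ=L(Y\otimes Z)$ is $\pm y_{(0)}\otimes\phi(f)(y_{(1)})\cdot z$. It follows that $f\cdot\nu(w\otimes z)=\nu(f\cdot w\otimes z)$ for $w\in LY$ and $z\in LZ$. Placing $x\in X$ in front of this identity gives associativity.

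The composite with the flip is $H$-linear by \eqref{eq:equivariant} and Lemma \ref{lem:phi}(3). To see that it is invertible, let $X_i$ consist of the elements of $X$ whose coaction involves only words of length at most $i$. The $X_i$ are dg subcomodules, they exhaust $X$, and the coaction on $X_i/X_{i-1}$ is trivial. Filter $Y$ in the same way, and give the source and target of $\nu$ the tensor product filtration. On the associated graded complexes the twisting terms vanish, and $\nu$ becomes the identity of $\operatorname{gr}X\otimes\operatorname{gr}Y$ tensored with the multiplication of $P$. After the flip, this multiplication is a map $P\otimes P\to P$ of injective resolutions lifting the identity of $\Bbbk$, so its cone is contractible. Lemma \ref{lem:inj}(1) now shows that the cone of the composite is contractible.
\end{proof}

\subsection{The Koszul duality functor}
We identify $\ED(E)$ with $\Dr(E)$ by \cite[Lemme 4.1.3.8]{LH}. By Remark \ref{rem:conventions}(1), a right dg module $N$ has the structure map
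\begin{equation}\label{eq:dgmodule}
r_N(y\otimes t)=\varepsilon(t)\,dy-(-1)^{|y|}y\,\pi(t).
\end{equation}
Let $\Loc(P)\subseteq\KI$ be the localizing subcategory generated by $P$.

\begin{thm}\label{thm:koszul}
The functor $\Lambda=LB\colon\ED(E)\to\KI$ is monoidal, fully faithful and left adjoint to $F$, and its essential image is $\Loc(P)$. Consequently $F$ is a triangulated lax monoidal functor, and it restricts to a monoidal triangulated equivalence $\Loc(P)\to\ED(E)$.
\end{thm}

\begin{proof}
\emph{The adjunction.} Both $F$ and $\Lambda$ come from dg functors, so they are triangulated. The complex $\Hom_H(LX,Z)$ and the complex of colinear maps $X\to BFZ$ both have underlying space $\Hom(X,FZ)$. By the definition of $L$ and by \eqref{eq:dgmodule}, both differentials send $\chi$ to
\[
d\chi-(-1)^{|\chi|}\bigl(\chi d_X+\chi*\pi\bigr),\qquad(\chi*\pi)(x)=(-1)^{|x_{(0)}|}\chi(x_{(0)})\,\pi(x_{(1)}).
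\]
Taking $X=BM$ shows that $\Lambda$ is left adjoint to $F$.

\emph{The image.} Naturally in $Z$, we have
\[
\Hom_{\KI}(\Lambda E,Z)\cong\mathrm H^0(FZ)=\Hom_{\KI}(P,Z).
\]
Hence $\Lambda E\cong P$, and the adjunction unit at $E$ becomes the map $E\to FP$ given by left multiplication. Its composite with the quasi-isomorphism $FP\to P^H=E$ of Lemma \ref{lem:inj}(2) is the identity, so it is invertible. The same lemma shows that $F$ preserves coproducts, and $\Lambda$ does so as a left adjoint. As $E$ generates $\ED(E)$, the adjunction unit is invertible on every object. Thus $\Lambda$ is fully faithful. Its essential image is a localizing subcategory generated by $\Lambda E\cong P$.

\emph{The monoidal structures.} Since $\boxtimes_E$ is formed from $\widehat\mu^{\opp}$, Proposition \ref{prop:tensor} and the flip identify $B(M\boxtimes_EN)$ with $BN\otimes BM$. Proposition \ref{prop:nu} therefore gives natural isomorphisms
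\[
\Lambda M\otimes\Lambda N\xrightarrow{\ \sim\ }\Lambda(M\boxtimes_EN)
\]
compatible with the associativity constraints. Together with $\Lambda E\cong P$, this makes $\Lambda$ a monoidal functor; compatibility with the unit constraints is then automatic, for a unique choice of the isomorphism $\Lambda E\cong P$ \cite[Definition 2.4.1 and Proposition 2.4.3]{EGNO}.

The right adjoint of a monoidal functor is lax monoidal \cite{Kelly}. Its structure maps are $E\to F\Lambda E\cong FP$ and
\[
FZ\boxtimes_EFZ'\longrightarrow F\Lambda(FZ\boxtimes_EFZ')\cong F(\Lambda FZ\otimes\Lambda FZ')\longrightarrow F(Z\otimes Z'),
\]
built from the unit and counit of the adjunction. The unit is always invertible, and the counit is invertible on the essential image $\Loc(P)$ of $\Lambda$. This proves the last assertion.
\end{proof}

\begin{cor}\label{cor:local}
If $H$ is local, then $F\colon\KI\to\ED(E)$ is a monoidal triangulated equivalence.
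\end{cor}

\begin{proof}
Let $Z$ be the cone of a counit morphism of the adjunction. Then $FZ=0$, and we must show that $Z$ is contractible. By Lemma \ref{lem:inj}(2), the complex $\Hom_H(\Bbbk,Z)$ is acyclic. Since $\Bbbk$ is the only simple module, induction on the length shows that $\Hom_H(W,Z)$ is acyclic for every finite-dimensional module $W$. For $W=H$, this says that $Z$ is acyclic. Then $\Ext^1_H(W,\ker d^n)=\mathrm H^{n+1}\Hom_H(W,Z)=0$ for all such $W$, so each $\ker d^n$ is injective by Baer's criterion. Hence $Z$ is contractible.
\end{proof}

\end{document}
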